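# The cost of privacy in linear secure distributed matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear scheme for secure distributed matrix multiplication (SDMM) splits two matrices into $m\times p$ and $p\times n$ blocks and hides them from any $T$ of its $N$ workers. We prove that every such scheme, over every field and with arbitrary mask codes, has $N\ge mn+(mnT^2)^{1/3}$. For the outer product partition $p=1$ we also prove $N\ge mn+m+n+2T-2$. Consequently, for $p=1$ the optimal number of workers is
$$mn+\Theta\big(m+n+T+(mnT^2)^{1/3}\big),$$
uniformly in all parameters, and for $T=2$ it is exactly $mn+m+n+2$. We also improve the Makkonen–Hollanti bound for every $p$ and $T$ when $m,n\ge2$, and sharpen the known asymptotics for degree tables.

## 1. Introduction

Throughout, $m,n,p,T$ are positive integers ($T$ is called $X$ in [1]), and
$$\Delta=(mnT^2)^{1/3}.$$

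### Previous results

**General linear schemes.** Makkonen and Hollanti [1, Theorem 3] proved that a linear scheme with MDS mask codes has recovery threshold at least
$$mn+\max\{m,n\}\,p+2T-1, \tag{1}$$
and they asked for sharper bounds.

For $p=1$, D'Oliveira, Gaggero, Jaramillo Gil, López, Martínez-Reyes and Vaghasiya [2] proved, without an MDS assumption, that
$$N\ge\max\{mn+m+n,\ \max\{m,n\}+T\}. \tag{2}$$
They determined the optimum for $T=1$. For $T=2$ they constructed a scheme with $mn+m+n+2$ workers over $\mathbb F_q$ whenever $mn+m+n$ divides $q-1$ [2, Theorem 7]. This matches the CAT codes of [3] and leaves a gap of two workers.

**Degree tables.** More is known for the special schemes with $p=1$ that come from integer degree tables [4]. Byrne, D'Oliveira and Tait [5] proved that these need at least $mn+\Delta$ workers. For $m=n=T$ they showed that the best degree table has size $n^2+3n^{4/3}+O(n^{7/6})$.

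These lower bounds count sums of exponents, so they do not apply to general linear schemes, such as those built from algebraic geometry codes. For $m=n=T$ and $p=1$, bounds (1) and (2) left open whether a linear scheme could use $n^2+O(n)$ workers.

### New results

Theorems 1 and 2 hold over every field and allow any number of masks, with no MDS assumption. They apply to every set of workers from which the product can be linearly decoded. In particular, they bound the recovery threshold.

**Theorem 1.** *Let $c=(6\sqrt3)^{1/3}=2.182\ldots$. Every $T$-private linear scheme with $N$ workers satisfies:*

*(a) $N\ge mn+\Delta$.*

*(b) $N\ge mn+c\Delta-15\sqrt{T\Delta}$.*

*(c) If the star square of at least one of the two mask codes has dimension at most $\sigma$, then $N\ge mn+3\Delta-36\sqrt{\sigma\Delta}$.*

For example, (c) applies with $\sigma=2T-1$ when one mask code is a $T$-dimensional generalized Reed–Solomon (GRS) code. The rest of the scheme may be arbitrary.

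**Theorem 2.** *Put $h=1$ if $p=1$, and $h=\lfloor mnp/(m+n-1)\rfloor$ if $p\ge2$. Every $T$-private linear scheme satisfies*
$$N\ge mn+(m+n)p-h+2T-1.$$
*In particular, $N\ge mn+m+n+2T-2$ when $p=1$.*

This bound exceeds (1) by $\min\{m,n\}p-h$. That difference is never negative, and it is positive whenever $m,n\ge2$. For $p=1$ the bound exceeds (2) whenever $T\ge2$.

**Corollary 3.** *Let $N^*(m,n,T)$ be the least number of workers of a $T$-private linear scheme with $p=1$, minimized over all finite fields.*

*(a) With $\Lambda=\max\{m+n+2T-2,\ \Delta\}$, for all $m,n,T$,*
$$\Lambda\le N^*(m,n,T)-mn\le5\Lambda .$$

*(b) $N^*(m,n,2)=mn+m+n+2$.*

*(c) $n^2+2.18\,n^{4/3}-15n^{7/6}\le N^*(n,n,n)\le n^2+3n^{4/3}+6n$.*

Our last result concerns tables. A *table* in an abelian group consists of subsets $\mathcal A,\mathcal B,\mathcal R,\mathcal S$ of sizes $m,n,T,T$. The $mn$ sums $a+b$ with $a\in\mathcal A$, $b\in\mathcal B$ must be distinct and must lie outside
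$$\mathcal I=(\mathcal A+\mathcal S)\cup(\mathcal R+\mathcal S)\cup(\mathcal R+\mathcal B).$$
The *size* of the table is $mn+|\mathcal I|$. This definition covers integer degree tables and the cyclic tables of [3].

**Theorem 4.** *(a) Every table in every abelian group has size at least $mn+3\Delta-162T$.*

*(b) There is an integer table of size at most $mn+3\Delta+m+n+4T-3$. Over every sufficiently large finite field, it gives a $T$-private linear scheme with $p=1$ and GRS mask codes, whose number of workers is the size of the table.*

Thus the optimal table has size $mn+3\Delta+O(m+n+T)$ for all parameters. In the balanced case this improves the error term of [5] from $O(n^{7/6})$ to $O(n)$. Part (b) is a simple variant of the constructions in [3, 4, 5], included to give an upper bound that is uniform in all parameters.

## 2. The model

Vectors in $F^N$ are multiplied coordinatewise. For subspaces $P,Q\subseteq F^N$, the star product $PQ$ is the span of all products of an element of $P$ with an element of $Q$. We write $P|_J$ for the projection of $P$ to the coordinates in $J$.

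A **$T$-private linear scheme** with $N$ workers consists of linear maps
$$f:F^{m\times p}\to F^N,\qquad g:F^{p\times n}\to F^N$$
and subspaces $R,S\subseteq F^N$, called the *mask codes*. With $U=\operatorname{im}f+R$ and $V=\operatorname{im}g+S$, we require:

- **(D)** There is a linear map $\delta:F^N\to F^{m\times n}$ such that $\delta\big((f(A)+r)(g(B)+s)\big)=AB$ for all $A,B$ and all $r\in R$, $s\in S$.
- **(P)** $U|_J=R|_J$ and $V|_J=S|_J$ whenever $|J|\le T$.

This is the model of [1, 2], without a restriction on the number of masks. The maps $f,g$ record the encoding coefficients of the data blocks. In the notation of [1], the spaces $U,V,R,S$ are $\mathcal C_A,\mathcal C_B,\mathcal C_A^{\rm sec},\mathcal C_B^{\rm sec}$.

By bilinearity, (D) is equivalent to linear decodability for blocks of any size. In each matrix entry, the shares of the first input held by a set $J$ are uniform on a coset of $R|_J$. They are independent of the input exactly when $U|_J=R|_J$. The same holds for the second input, so (P) is perfect privacy; see also [2, Theorem 2].

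Transposition exchanges the two sides of a scheme. Hence each statement below has a mirror version, with $(m,U,R)$ and $(n,V,S)$ exchanged.

### Reductions

Restricting a scheme to any set of workers from which one can linearly decode gives another scheme. In particular, we may restrict to an information set of $UV$. Extending the field also preserves (D) and (P). Neither operation increases $N$, $\dim RR$ or $\dim SS$. For lower bounds we may therefore assume that the scheme is **reduced**:
$$F\text{ is infinite},\qquad UV=F^N.$$

Over an infinite field, every subspace contains a vector that is nonzero on the whole support of that subspace. In a reduced scheme $U$ and $V$ have full support. By (P) so do $R$ and $S$, so each contains a vector with no zero coordinate.

We write
$$x=\dim US,\qquad y=\dim RS,\qquad z=\dim RV,\qquad d=\dim(US+RV).$$
Clearly $x,y,z\le d$. Setting $A=0$ or $B=0$ in (D) shows that $US+RV\subseteq\ker\delta$. Since $\delta$ is surjective,
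$$N\ge mn+d. \tag{3}$$

The next lemma replaces the MDS assumption.

**Lemma 5.** *In a reduced scheme, the following statements and their mirror versions hold.*

*(i) If $J$ is any set of workers with $\dim S|_J<T$, then $V|_J=S|_J$.*

*(ii) $\dim S\ge T$.*

*(iii) Let $S'\subseteq S$ have codimension less than $T$, and let $J$ be the set of coordinates on which all of $S'$ vanishes. Then $|J|\le x$, and every subspace $W\subseteq F^N$ satisfies $\dim W\le\dim S'W+|J|$.*

*Proof.* (i) Let $J_0\subseteq J$ be an information set of $S|_J$, so $|J_0|\le T-1$. Given $v\in V$, use (P) to choose $s\in S$ that agrees with $v$ on $J_0$. For any $j\in J$, (P) also gives $s'\in S$ that agrees with $v$ on $J_0\cup\{j\}$. Then $s-s'$ vanishes on $J_0$, and hence on $J$. Thus $s_j=s'_j=v_j$.

(ii) Otherwise (i) gives $V=S$. Then $UV\subseteq\ker\delta$, contradicting (D).

(iii) We have $\dim S|_J\le\dim(S/S')<T$. By (i), $F^J=(UV)|_J=(US)|_J$, so $|J|\le x$. Choose $s\in S'$ that is nonzero at every coordinate outside $J$. Multiplication by $s$ maps $W$ into $S'W$, with kernel of dimension at most $|J|$. ∎

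## 3. A relative Plünnecke inequality for star products

The following lemma adapts Petridis's proof of Plünnecke's inequality [6]. Lecouvey [7] gave linear versions of that proof for division rings, and for algebras under invertibility hypotheses. We need a version that allows zero divisors, controls the codimension of the subspace it selects, and works modulo a given subspace $E$.

**Lemma 6.** *Let $P,C,E\subseteq F^N$ be subspaces, let $\tau>0$ be real, and put*
$$\lambda=\frac{\dim(PC+E)-\dim E}{\tau}.$$
*There is a subspace $P'\subseteq P$ of codimension less than $\tau$ such that every subspace $W\subseteq F^N$ satisfies*
$$\dim P'CW\le\dim EW+\lambda\dim P'W.$$

*Proof.* For a subspace $Q\subseteq P$, put $\phi(Q)=\dim(QC+E)-\dim E\ge0$. Among the subspaces maximizing $\lambda\dim Q-\phi(Q)$, let $P'$ be one of largest dimension.

If $P'\ne P$, then $P$ is not a maximizer, so
$$\lambda\dim(P/P')<\phi(P)-\phi(P')\le\lambda\tau.$$
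Thus $\dim(P/P')<\tau$ in all cases. Maximality also gives
$$\phi(P')-\phi(Q)\le\lambda\dim(P'/Q)\qquad\text{for all }Q\subseteq P'. \tag{4}$$

Let $w_1,\dots,w_k$ be a basis of $W$. Let $W_i$ be the span of $w_1,\dots,w_i$, with $W_0=0$, and define
$$Q_i=\{u\in P':uw_i\in P'W_{i-1}\},\qquad M_i=P'CW_i+EW.$$
Multiplication by $w_i$ induces an isomorphism $P'/Q_i\to P'W_i/P'W_{i-1}$. Moreover,
$$M_i=M_{i-1}+w_i(P'C+E),\qquad w_i(Q_iC+E)\subseteq M_{i-1}.$$
So $M_i/M_{i-1}$ is a quotient of $(P'C+E)/(Q_iC+E)$. By (4),
$$\dim M_i-\dim M_{i-1}\le\phi(P')-\phi(Q_i)\le\lambda\big(\dim P'W_i-\dim P'W_{i-1}\big).$$
Sum over $i$, and use $M_0=EW$ and $P'CW\subseteq M_k$. ∎

We specify each application of Lemma 6 by its quadruple $(P,C,E,\tau)$.

## 4. Proof of Theorem 1

Assume that the scheme is reduced. By (3), it suffices to bound $d$ from below.

### 4.1 Part (a)

We prove the stronger inequality
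$$(N-x)\,T^2\le xyz. \tag{5}$$

Apply Lemma 6 to $(S,U,0,T)$. It gives $S'\subseteq S$ of codimension less than $T$ with $\dim S'UV\le(x/T)\dim SV$. Lemma 5(iii), with $W=UV=F^N$, yields
$$N\le x+\frac xT\dim SV. \tag{6}$$

Next apply Lemma 6 to $(R,V,0,T)$, obtaining $R'\subseteq R$. Let $J$ be the common zero set of $R'$, and put $y_J=\dim(RS)|_J$. The space $R'S\subseteq RS$ vanishes on $J$, so $\dim R'S\le y-y_J$. By the mirror version of Lemma 5(iii),
$$\dim SV\le\dim R'VS+|J|\le\frac zT(y-y_J)+|J|. \tag{7}$$

We claim that $|J|\le(z/T)\,y_J$. If $y_J\ge T$, this follows from $|J|\le z$, which is also part of the mirror version of Lemma 5(iii).

Suppose instead that $y_J<T$. Since $R$ and $S$ each contain a vector with no zero coordinate, both $S|_J$ and $R|_J$ have dimension at most $y_J<T$. Lemma 5(i) gives
$$F^J=(UV)|_J=(RS)|_J,$$
so $|J|=y_J$. The claim follows because $z\ge y\ge\dim S\ge T$.

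Now (7) gives $\dim SV\le zy/T$, and (6) gives (5). Finally,
$$mn\,T^2\le(N-d)T^2\le(N-x)T^2\le xyz\le d^3.$$
Thus $d\ge\Delta$. ∎

### 4.2 Accounting for overlaps

Part (a) allowed each of $US$, $RS$ and $RV$ to fill the whole space $US+RV$. We now use the subspace $E$ in Lemma 6 to avoid counting the same dimensions repeatedly.

Fix $0<\varepsilon<1$ and put $\tau=(1-\varepsilon)T$. Let $R_1\subseteq R$ be given by Lemma 6 for $(R,V,0,\varepsilon T)$, and put $Z_1=R_1V$. Then $R_1$ has codimension less than $\varepsilon T$. Taking $W=V$ in the lemma gives
$$\dim Z_1V\le\frac{d^2}{\varepsilon T}. \tag{8}$$

Let $S_1\subseteq S$ be any subspace of codimension less than $\varepsilon T$. Put $X_1=US_1$ and $Y_1=R_1S_1$. Write $x_1,y_1,z_1$ for the dimensions of $X_1,Y_1,Z_1$, and put $d_1=\dim(X_1+Z_1)\le d$. Note that $Y_1\subseteq X_1\cap Z_1$.

Apply Lemma 6 to $(S_1,U,Z_1,\tau)$ with $W=V$. The resulting subspace $S_2$ has codimension less than $\varepsilon T+\tau=T$ in $S$. By (3), Lemma 5(iii) and (8),
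$$mn\le N-d\le\dim S_2UV\le\frac{d^2}{\varepsilon T}+\frac{d_1-z_1}{\tau}\dim S_1V. \tag{9}$$

Let $E\subseteq Z_1$ be any subspace, of dimension $e$. Apply Lemma 6 to $(R_1,V,E,\tau)$ with $W=S_1$. The resulting subspace $R_2$ has codimension less than $T$ in $R$. By the mirror version of Lemma 5(iii),
$$\dim S_1V\le d+\dim R_2VS_1\le d+\dim ES_1+\frac{z_1-e}{\tau}\,y_1. \tag{10}$$

Substitute (10) into (9) and multiply by $\tau^2$. We have
$$\tau^2mn\ge(1-2\varepsilon)\Delta^3,\qquad \frac{\tau^2}{\varepsilon T}+\tau=\frac{(1-\varepsilon)T}{\varepsilon}\le\frac T\varepsilon.$$
Therefore
$$(1-2\varepsilon)\Delta^3\le\frac{Td^2}{\varepsilon}+Td\,\dim ES_1+(d_1-z_1)(z_1-e)\,y_1. \tag{11}$$

### 4.3 Part (b)

The assertion is immediate if $d\ge c\Delta$ or $T\ge\Delta$. Assume neither holds, and take $\varepsilon=\sqrt{T/\Delta}<1$.

Choose $S_1$ by applying Lemma 6 to $(S,U,0,\varepsilon T)$. The choices of $R_1$ and $S_1$ are now mirror images of each other, so we may assume $x_1\le z_1$. Put $w=2z_1-d_1$. Then
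$$0\le y_1\le\dim(X_1\cap Z_1)=x_1+z_1-d_1\le w.$$
Consequently,
$$(d_1-z_1)z_1y_1\le\frac{(d_1^2-w^2)\,w}{4}\le\frac{d_1^3}{6\sqrt3}\le\Big(\frac dc\Big)^3,$$
since the maximum over $w\ge0$ occurs at $w=d_1/\sqrt3$.

Use (11) with $E=0$ and divide by $\Delta^3$. Since $d<c\Delta$,
$$1-2\varepsilon\le c^2\varepsilon+\Big(\frac d{c\Delta}\Big)^3\le c^2\varepsilon+\frac d{c\Delta}.$$
Hence $d\ge c\Delta-(2c+c^3)\sqrt{T\Delta}$, and $2c+c^3<15$. ∎

### 4.4 Part (c)

By symmetry, assume $\dim SS\le\sigma$. Then $\sigma\ge\dim S\ge T$. The assertion is immediate if $d\ge3\Delta$ or $9\sigma\ge\Delta$. Assume neither holds, and take $\varepsilon=3\sqrt{\sigma/\Delta}<1$.

Choose $S_1$ by applying Lemma 6 to $(S,S,0,\varepsilon T)$. With $W=R_1$, the lemma gives
$$\dim Y_1S_1\le\dim S_1SR_1\le\frac{\sigma d}{\varepsilon T}.$$
Use (11) with $E=Y_1$. The three factors $d_1-z_1$, $z_1-y_1$ and $y_1$ are nonnegative and sum to $d_1\le d$. By the AM–GM inequality,
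$$(1-2\varepsilon)\Delta^3\le\frac{2\sigma d^2}{\varepsilon}+\Big(\frac d3\Big)^3.$$
Divide by $\Delta^3$ and use $d<3\Delta$. This gives $1-2\varepsilon\le2\varepsilon+d/(3\Delta)$, that is, $d\ge3\Delta-36\sqrt{\sigma\Delta}$. ∎

## 5. Proof of Theorem 2

We first reduce to $T=1$ by shortening, a standard operation on codes and secret sharing schemes. We then treat $T=1$ for all $p$. The case $T=p=1$ is due to [2].

### 5.1 Shortening

Call a scheme $(T_1,T_2)$-private if the first equality in (P) holds for $|J|\le T_1$ and the second holds for $|J|\le T_2$. Suppose $T_1\ge1$, and fix a worker $j$.

By (P), there is a linear map $\rho:F^{m\times p}\to R$ with $\rho(A)_j=f(A)_j$ for all $A$. Replace $f$ by $f'=f-\rho$, and replace $R$ by $R'=\{r\in R:r_j=0\}$. Condition (D) still holds. Worker $j$ now always returns zero and can be deleted.

Let $u\in\operatorname{im}f'+R'$ and $|J|\le T_1-1$. Since $u\in U$, some $r\in R$ agrees with $u$ on $J\cup\{j\}$. As $u_j=0$, we have $r\in R'$. So the new scheme is $(T_1-1,T_2)$-private and has one worker fewer.

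Doing this $T-1$ times on each side leaves a $1$-private scheme with $N-2(T-1)$ workers. It therefore suffices to prove that every reduced $1$-private scheme satisfies
$$N\ge mn+(m+n)p+1-h. \tag{12}$$

### 5.2 The case $T=1$

Choose $r\in R$ and $s\in S$ with no zero coordinates. Consider the linear map
$$F^{m\times p}\oplus F^{p\times n}\oplus F\to\ker\delta,\qquad (A,B,t)\mapsto(f(A)+tr)\,s-r\,g(B).$$
Let $K$ be its kernel and put $k=\dim K$. Then
$$N-mn=\dim\ker\delta\ge(m+n)p+1-k.$$
So (12) follows once we show $k\le h$. We use two facts about $K$.

*The projections of $K$ to the $A$-component and to the $B$-component are both injective.* Let $(A,B,t)\in K$. If $A=0$, then $g(B)=ts\in S$. By (D), $A'B=0$ for every $A'$, so $B=0$ and then $t=0$. If $B=0$, then $f(A)=-tr\in R$, and the same argument gives $A=0$ and $t=0$.

*Any two elements $(A,B,t)$ and $(A',B',t')$ of $K$ satisfy*
$$AB'=A'B. \tag{13}$$
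Indeed, both $(f(A)+tr)\,g(B')$ and $(f(A')+t'r)\,g(B)$ equal $rs^{-1}g(B)g(B')$. Applying $\delta$ gives (13).

For each $i$, consider the linear map $K\to F^{1\times p}$ that takes the $i$th row of $A$. These $m$ maps are jointly injective, so one of them has rank $a\ge\lceil k/m\rceil$. Fix that index $i$, and let $K_0$ be the kernel of the corresponding map.

If $(A,B,t)\in K_0$, then (13) shows that the $i$th row of $A'B$ is zero for every $(A',B',t')\in K$. Hence all columns of $B$ lie in a fixed subspace of $F^p$ of dimension $p-a$. The projection to $B$ is injective, so $k-a\le n(p-a)$. Therefore
$$k+(n-1)\lceil k/m\rceil\le np.$$
This implies $k\le mnp/(m+n-1)$. If $p=1$ and $k\ge1$, it also gives $k+n-1\le n$, so $k=1$. In all cases $k\le h$. ∎

**Remark.** Shortening $T$ times on each side and setting the remaining masks to zero leaves a bilinear algorithm for multiplying $m\times p$ by $p\times n$ matrices. So $N-2T$ is also at least the tensor rank of that problem. For $p\ge2$ this can be stronger than Theorem 2.

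## 6. Proofs of Theorem 4 and Corollary 3

### 6.1 Theorem 4(a)

In this subsection put $d=|\mathcal I|$, so $d\ge T$. We may assume $d\le3\Delta$.

Choose $a,b,r,s$ independently and uniformly from $\mathcal A,\mathcal B,\mathcal R,\mathcal S$, and put
$$\xi_1=a+s,\qquad\xi_2=r+s,\qquad\xi_3=r+b.$$
The triple $(\xi_1,\xi_2,\xi_3)$ determines $a+b=\xi_1-\xi_2+\xi_3$. It therefore determines $a$ and $b$, and then $r$ and $s$. This is an injection of the kind used in Ruzsa's triangle inequality. It shows that the triple is uniform on a set of $mnT^2=\Delta^3$ values.

Let $\mu_i$ be the distribution of $\xi_i$, and write $\langle\mu_i,\mu_j\rangle=\sum_w\mu_i(w)\mu_j(w)$. We first show that these distributions overlap little.

In a solution of $a+s=r+b$, the pair $(r,s)$ determines $a-b$. This determines $(a,b)$, because $a-b=a'-b'$ implies $a+b'=a'+b$. There are thus at most $T^2$ solutions, and
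$$\langle\mu_1,\mu_3\rangle\le\frac{T^2}{\Delta^3}\le\frac{dT}{\Delta^3}.$$

Next take a solution of $a+s=r+s'$ with $s'\in\mathcal S$, together with any $b\in\mathcal B$. The triple $(r+b,s,s')\in\mathcal I\times\mathcal S\times\mathcal S$ determines $a+b=(r+b)+s'-s$, and hence all five variables. There are thus at most $dT^2/n$ solutions, and
$$\langle\mu_1,\mu_2\rangle\le\frac{dT^2/n}{mT^3}=\frac{dT}{\Delta^3}.$$
The same bound holds for $\langle\mu_2,\mu_3\rangle$ by symmetry. So
$$\sum_{j<k}\langle\mu_j,\mu_k\rangle\le\frac{3dT}{\Delta^3}\le\frac{9T}{\Delta^2}. \tag{14}$$

Put $\mu=\mu_1+\mu_2+\mu_3$ and $\mathcal I_0=\{w\in\mathcal I:\mu(w)\le1/(3\Delta)\}$. Partition the rest of $\mathcal I$ into $\mathcal I_1,\mathcal I_2,\mathcal I_3$, assigning each $w$ to an index $i$ that maximizes $\mu_i(w)$.

For $w\in\mathcal I_i$ with $i\ge1$, we have $\sum_j\mu_j(w)^2\le\mu_i(w)\mu(w)$. Therefore
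$$\mu(w)-\mu_i(w)\le\frac{\mu(w)^2-\sum_j\mu_j(w)^2}{\mu(w)}\le6\Delta\sum_{j<k}\mu_j(w)\mu_k(w).$$
Let $\eta$ be the probability that $\xi_i\notin\mathcal I_i$ for some $i\in\{1,2,3\}$. The union bound and (14) give
$$\eta\le\sum_{w\in\mathcal I_0}\mu(w)+\sum_{i=1}^3\sum_{w\in\mathcal I_i}\big(\mu(w)-\mu_i(w)\big)\le\frac{|\mathcal I_0|}{3\Delta}+\frac{54T}{\Delta}.$$

Since the triple $(\xi_1,\xi_2,\xi_3)$ is uniform on $\Delta^3$ values,
$$(1-\eta)\Delta^3\le|\mathcal I_1||\mathcal I_2||\mathcal I_3|\le\Big(\frac{d-|\mathcal I_0|}3\Big)^3.$$
Using $(1-\eta)^{1/3}\ge1-\eta$, we obtain
$$d-|\mathcal I_0|\ge3\Delta(1-\eta)\ge3\Delta-|\mathcal I_0|-162T.$$
Thus $d\ge3\Delta-162T$. ∎

### 6.2 Theorem 4(b)

Write $[0,k)=\{0,\dots,k-1\}$. Put $u=\lceil\Delta/T\rceil$, $v=\lceil\Delta/n\rceil$ and $M=u^2vn$. Define
$$\mathcal A=[0,m),\qquad\mathcal S=M+u\,[0,T),\qquad\mathcal R=M+u^2[0,T),\qquad\mathcal B=u^2v\,[0,n).$$
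Since $u^2v\ge\Delta^3/(T^2n)=m$, the sums $a+b$ are distinct and smaller than $M$. Every element of $\mathcal I$ is at least $M$. So these sets form a table.

The three sumsets in $\mathcal I$ lie in arithmetic progressions with differences $1$, $u$ and $u^2$. Hence
$$|\mathcal A+\mathcal S|\le m+u(T-1),\qquad|\mathcal R+\mathcal S|\le T+u(T-1),\qquad|\mathcal R+\mathcal B|\le T+v(n-1).$$
Since $u(T-1)\le\Delta+T-1$ and $v(n-1)\le\Delta+n-1$, we get
$$|\mathcal I|\le3\Delta+m+n+4T-3.$$

Let $N$ be the size of the table. In a sufficiently large finite field, choose $\gamma$ whose multiplicative order exceeds both $u^2N$ and every sum in the table. Put $e_k=(\gamma^{kj})_{0\le j<N}$, so that $e_ke_l=e_{k+l}$. Let $f$ and $g$ send the standard bases to $(e_a)_{a\in\mathcal A}$ and $(e_b)_{b\in\mathcal B}$. Let $R$ and $S$ be spanned by $(e_r)_{r\in\mathcal R}$ and $(e_s)_{s\in\mathcal S}$.

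The $N$ vectors $e_k$ indexed by the distinct sums in the table form an invertible Vandermonde matrix. Reading off the coefficients of the vectors $e_{a+b}$ in this basis gives (D). The codes $R$ and $S$ are $T$-dimensional GRS codes, with distinct evaluation points $\gamma^{u^2j}$ and $\gamma^{uj}$ respectively. They project onto any $T$ coordinates, which gives (P). ∎

### 6.3 Corollary 3

(a) The lower bound follows from Theorems 1(a) and 2. The upper bound follows from Theorem 4(b), since $m+n+4T-3\le2(m+n+2T-2)$.

(b) Theorem 2 gives the lower bound over every field. The construction of [2, Theorem 7], quoted in Section 1, attains it over any $\mathbb F_q$ with $q\equiv1\pmod{mn+m+n}$.

(c) Apply Theorems 1(b) and 4(b) with $\Delta=n^{4/3}$. ∎

## 7. What remains open

Suppose $p=1$ and $m+n+T=o(\Delta)$. Theorems 1(c) and 4 show that the optimal value of $N-mn$ is $(3+o(1))\Delta$ for two classes: tables in arbitrary abelian groups, and linear schemes in which one mask code has a star square of dimension $o(\Delta)$. For unrestricted linear schemes, we determine the order of $N-mn$ but only place the leading constant between $(6\sqrt3)^{1/3}$ and $3$. We do not claim that our bounds are tight in general for $p\ge2$.
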